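\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}

\title{Posterior Minimax Rates for Sparse Gaussian Copulas\\ under the Extended Rank Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended rank likelihood is a standard basis for Bayesian inference on the dependence among continuous, ordinal and count variables. In the presence of ties it is not the likelihood of any statistic, and the convergence rate of the resulting posterior in high dimensions has been unknown. We determine this rate for a beta-mixture shrinkage prior on the latent correlations or partial correlations. With $n$ observations, $p$ variables and $s$ nonzero parameters, the posterior contracts at the squared Frobenius rate $s\log(np)/n$. The margins are arbitrary provided that none is nearly constant, $\log p=o(n)$ is the only restriction on the dimension, and the prior does not use $s$. A lower bound shows that the rate is minimax over a wide range of $s$ when $p$ grows at least polynomially in $n$, even if the margins are known. The proof rests on a general contraction theorem for the extended rank likelihood. Its main ingredient is an entropy bound showing that the latent ranks are almost independent of the pattern of ties.
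\end{abstract}

\section{Introduction}

Let $Z=(Z_{ij})$ be an $n\times p$ matrix whose rows are independent $N_p(0,C)$ vectors, where $C$ is a correlation matrix. In the semiparametric Gaussian copula model one observes
\begin{equation}\label{model}
Y_{ij}=g_j(Z_{ij}),\qquad i=1,\dots,n,\quad j=1,\dots,p,
\end{equation}
for unknown nondecreasing functions $g_1,\dots,g_p$. Every marginal distribution can be obtained in this way, so the model covers continuous, binary, ordinal, count and zero-inflated variables. \citet{hoff07} proposed to base inference for $C$ on the \emph{extended rank likelihood}, the probability that a latent sample respects the strict inequalities observed in each column of $Y$. No prior on the margins is then needed. The method underlies Bayesian copula graphical models \citep{dobra11} and copula factor models \citep{murray13}. This paper studies its accuracy when $p$ may be much larger than $n$ and the dependence is sparse.

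The frequentist side of this problem is well developed. \citet{liu12} and \citet{xue12} obtained high-dimensional rates for continuous margins by regularizing matrices of pairwise rank correlations. \citet{fan17} extended that approach to mixtures of binary and continuous variables. These estimators do not use the rank likelihood.

Much less is known about the posterior. For fixed $p$, \citet{murray13} proved consistency at almost every $C$ by Doob's theorem, which gives no rate. For continuous margins, \citet{hnw14} proved local asymptotic normality in fixed dimension, and \citet{mulgrave23} proved consistency under a horseshoe prior. \citet{nazari26} give a rate for nonparanormal directed graphs by applying the usual contraction theory to the rank experiment. That route requires the rank likelihood to be a true likelihood, which fails when there are ties. \citet{feldman26} emphasize this obstacle, and for mixed margins they obtain posterior concentration in a latent-layer copula model by assuming a consistency property of the extended-rank contrast. We know of no published rate for the extended rank posterior with ties in growing dimension.

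For directly observed Gaussian data, \citet{ljl21} introduced a useful construction. They placed beta-mixture priors with a polynomially small global scale on the off-diagonal entries of a covariance matrix, and conditioned on bounded eigenvalues. The small scale makes the conditioning inexpensive and keeps the prior near sparse matrices, while the heavy tails leave enough mass near the truth. They obtained the squared Frobenius rate $(p+s)\log p/n$ when this quantity tends to zero. \citet{bg15} had obtained the same rate for sparse precision matrices under a different prior. We carry the construction of \citet{ljl21} over to model \eqref{model}.

There are three contributions. First, we show that the extended rank posterior contracts at the rate $s\log(np)/n$ for sparse correlation matrices and for sparse graphical models, uniformly over the margins (Theorem \ref{thm:rate}). The $p$ unknown margins add no term of order $p/n$, and $p$ may be almost exponential in $n$. Second, we give a matching lower bound that holds even for known margins (Theorem \ref{thm:lower}). Third, we prove that prior mass and entropy conditions of the usual form imply contraction for the extended rank likelihood under any prior with bounded spectrum (Theorem \ref{thm:general}).

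Section \ref{sec:prior} defines the posterior and explains the difficulty caused by ties. Section \ref{sec:main} states the rates, and Section \ref{sec:disc} discusses their limitations. All proofs are in the appendices.

\section{Beta-Mixture Prior for Gaussian Copulas}\label{sec:prior}

\subsection{Notation}
We write $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|$ for the Euclidean norm of a vector or the spectral norm of a matrix. The standard normal distribution function is $\Phi$. For $\tau>1$, let $\cU(\tau)$ be the set of correlation matrices with all eigenvalues in $[\tau^{-1},\tau]$. Let $\cU(s,\tau)$ be the subset with at most $s$ nonzero entries above the diagonal. For $\Gamma=(\gamma_{jl})$, let $s(\Gamma,u)$ be the number of pairs $j<l$ with $|\gamma_{jl}|\ge u$. Variable $j$ is \emph{isolated} in $\Gamma$ if $\gamma_{jl}=0$ for all $l\ne j$. The law and density of $Z$ under $C$ are $\bbP_C$ and $f_C$, and a subscript $0$ refers to the truth.

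\subsection{Prior and posterior}
For a positive definite correlation matrix $\Gamma$, define
\[
\iota(\Gamma)=D\,\Gamma^{-1}D,\qquad D=\{\operatorname{diag}(\Gamma^{-1})\}^{-1/2}.
\]
We write $C=h(\Gamma)$, where $\Gamma$ is the sparse parameter and $h$ is either the identity or $\iota$. The first choice gives a sparse correlation matrix. The second gives a sparse graphical model, because $-\gamma_{jl}$ is then the partial correlation of latent variables $j$ and $l$. All results hold for both choices.

Under the unconstrained prior $\pi^u$, the symmetric matrix $\Gamma$ has unit diagonal and, independently for $j<l$,
\[
\gamma_{jl}\mid\rho_{jl}\sim N\Big(0,\frac{\rho_{jl}}{1-\rho_{jl}}\,\tau_1^2\Big),\qquad \rho_{jl}\sim Beta(1/2,1/2).
\]
Each entry thus has the horseshoe distribution of \citet{cps10}. As in \citet{ljl21}, we restrict the spectrum and use
\begin{equation}\label{prior}
\pi(\cdot)=\pi^u\{\,\cdot\mid\Gamma\in\cU(\tau)\}.
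\end{equation}
The extended rank likelihood is $L(C)=\int_{\mathcal D(Y)}f_C(z)\,dz$, where
\[
\mathcal D(Y)=\{z\in\bbR^{n\times p}:\ z_{ij}<z_{i'j}\text{ whenever }Y_{ij}<Y_{i'j}\}.
\]
The posterior is $\pi(d\Gamma\mid Y)\propto L\{h(\Gamma)\}\,\pi(d\Gamma)$.

\subsection{Comparison to an ordinary likelihood}
The contraction theory of \citet{ggv00} uses the identity $\bbE_0\{L(C)/L(C_0)\}=1$. Here that identity is not available, since $L(C)$ sums to one over the orderings with \emph{each} given pattern of ties. A union bound over the patterns costs about $p\log n$ in the exponent for binary data, and as much as $np$ for margins with many atoms.

We use a different argument. The tie pattern is a function of the order statistics of the columns of $Z$. If these were independent of the ranks, we could condition on them, and $L$ would be a true likelihood. They are not independent. We show, however, that pretending so costs relative entropy of order at most $\|C_0-I\|_F^2\log\log n$, whatever the margins and the dimension. This is negligible compared with $s\log(np)$.

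\section{Posterior convergence rate}\label{sec:main}

Let $C_0=h(\Gamma_0)$ be the true correlation matrix. We assume the following.

\begin{enumerate}
\item[\bf (A1)] $\Gamma_0\in\cU(\tau_0)$ and $\max_j\sup_y\bbP_0(Y_{1j}=y)\le1-\delta$, for constants $\tau_0>1$ and $0<\delta<1$.
\item[\bf (A2)] $p\ge2$ and $\log p=o(n)$.
\item[\bf (A3)] $\tau>\tau_0$ is constant, and $\tau_1=(np)^{-A}$ for a constant $A\ge4$.
\end{enumerate}

The eigenvalue bound in (A1) is the one used for Gaussian data by \citet{bg15} and \citet{ljl21}. The condition on the margins only excludes nearly constant variables. Some such condition is needed, since a constant column says nothing about its correlations. The number and location of the atoms are unrestricted, and the margins may change with $n$.

Condition (A2) allows $p\gg n$. Condition (A3) takes the global scale polynomially small, as in \citet{song23} and \citet{ljl21}. It involves neither the sparsity nor the margins.

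The upper bound takes the form of an oracle inequality, so $\Gamma_0$ need not be exactly sparse.

\begin{theorem}\label{thm:rate}
Assume model \eqref{model}, prior \eqref{prior} and (A1)--(A3). For any integer $s\ge1$ and any $\Gamma_*\in\cU(s,\tau_0)$, put
\[
\epsilon_n^2=\|\Gamma_0-\Gamma_*\|_F^2+\frac{s\log(np)}{n}.
\]
There is a constant $M=M(\tau,\delta,A)$ such that, as $n\to\infty$,
\begin{align*}
\bbE_0\,\pi\big\{\|\Gamma-\Gamma_0\|_F^2+\|C-C_0\|_F^2>M\epsilon_n^2\mid Y\big\}&\longrightarrow0,\\
\bbE_0\,\pi\big\{s\big(\Gamma,(np)^{-1}\big)>Mn\epsilon_n^2/\log(np)\mid Y\big\}&\longrightarrow0.
\end{align*}
The convergence is uniform in $s$, $\Gamma_0$, $\Gamma_*$ and the margins.
\end{theorem}

If $\Gamma_0\in\cU(s,\tau_0)$, the choice $\Gamma_*=\Gamma_0$ gives the rate $s\log(np)/n$. It also shows that posterior draws have $O(s)$ entries above $1/(np)$ in absolute value. We do not require $\epsilon_n\to0$. For instance, if the graph has bounded degree, the error per variable $\|\Gamma-\Gamma_0\|_F^2/p$ is of order $\log(np)/n$, which tends to zero under (A2).

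The next theorem gives the lower bound.

\begin{theorem}\label{thm:lower}
Fix $\tau_0>1$ and $0<\zeta<1$, and let the functions $g_j$ be arbitrary and known. There are constants $c,p_0>0$, depending only on $\tau_0$ and $\zeta$, with the following property. If $p\ge p_0$, $1\le s\le p^{2-\zeta}$ and $(1+s/p)^2\log p\le n$, then
\[
\inf_{\hat\Gamma}\ \sup_{\Gamma_0\in\cU(s,\tau_0)}\bbP_0\Big(\|\hat\Gamma-\Gamma_0\|_F^2\ge c\,\frac{s\log p}{n}\Big)\ge\frac12 .
\]
\end{theorem}

This is a counterpart, for correlation matrices, of the lower bound of \citet{ljl21} under a constraint on the total number of nonzero entries. When $p\ge n^\beta$ for some $\beta>0$, we have $\log(np)\le(1+1/\beta)\log p$. The posterior is then minimax, adaptively in $s$, throughout the range of Theorem \ref{thm:lower}. In particular, it attains the rate that would be optimal if $Z$ itself were observed.

\section{Discussion}\label{sec:disc}
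We have shown that the extended rank likelihood with a beta-mixture prior is rate optimal for sparse Gaussian copulas with arbitrary nondegenerate margins. Theorem \ref{thm:general} reduces the same question for other priors to calculations that do not involve ranks.

The results have limitations. If $\log p=o(\log n)$, the upper and lower bounds differ by the factor $\log n/\log p$. The spectral restriction on the prior is used throughout the proof, and we have not optimized the exponent in (A3). We make no claim about the spectral norm, the coverage of credible sets or the cost of posterior sampling.

\section*{Appendix A: Proof of Theorem \ref{thm:rate}}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

In Appendices A and B, $c$ and $K$ denote positive constants that may change from line to line. They never depend on $n$, $p$ or $s$, and they depend on the margins only through $\delta$. We deduce Theorem \ref{thm:rate} from the following analogue of Theorem 2.1 of \citet{ggv00}.

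\begin{theorem}\label{thm:general}
For each $\tau>1$ there is a constant $K_*\ge1$ with the following property. Let $\Pi$ be a prior on $\cU(\tau)$, let $C_0\in\cU(\tau)$, and let the margins satisfy the bound in (A1). Suppose that $\epsilon>0$, $x=n\epsilon^2\ge\log n$, $H\ge1$ and a measurable set $\cS\subset\cU(\tau)$ satisfy
\begin{enumerate}
\item[(i)] $\Pi(\|C-C_0\|_F\le\epsilon)\ge e^{-x}$;
\item[(ii)] $\Pi(\cS^c)\le e^{-K_*x}$;
\item[(iii)] $\cS\cup\{C_0\}$ is covered by at most $e^{Hx}$ Frobenius balls of radius $\epsilon$, whose centers lie in $\cU(\tau)$ and each have at most $Hx/\log n$ non-isolated variables.
\end{enumerate}
Then there are $M$ and $n_0$, depending only on $(\tau,\delta,H)$, such that for $n\ge n_0$ the extended rank posterior satisfies
\[
\bbE_0\,\Pi\big(C\notin\cS\text{ or }\|C-C_0\|_F>M\epsilon\mid Y\big)\le M\frac{\log\log n}{\log n}+2pe^{-n\delta^2/8}.
\]
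\end{theorem}

\subsection*{A1. Separating the ranks from the ties}
Let $R_{ij}$ be the rank of $Z_{ij}$ in column $j$, and let $O_{1j}<\dots<O_{nj}$ be the order statistics of that column. The tie pattern is $N=(N_1,\dots,N_p)$, where
\[
N_j=\{k\in\{1,\dots,n-1\}:\ g_j(O_{kj})<g_j(O_{k+1,j})\}.
\]
It is a function of $O$. For any fixed pattern $N$, define a statistic of the ranks by
\[
V^N_{ij}=|\{k\in N_j:k<R_{ij}\}|,
\]
and let $q_C^N$ be the probability mass function of $V^N$ under $\bbP_C$.

For the realized pattern, $Y_{ij}<Y_{i'j}$ if and only if $V^N_{ij}<V^N_{i'j}$. A matrix $z$ without ties therefore lies in $\mathcal D(Y)$ exactly when $V^N(z)=V^N(Z)$. Hence
\begin{equation}\label{eq:L}
L(C)=q^N_C(V^N).
\end{equation}
So the posterior is a function of $(N,R)$, and for fixed $N$ it is the ordinary posterior given $V^N$.

Let $P$ be the law of $(R,O)$ under $C_0$. Let $\widetilde P$ be the law under which $R$ and $O$ are independent, $R$ is distributed as under $C_0$, and $O$ is distributed as under the identity matrix $I$.

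\begin{lemma}\label{lem:dec}
If $C_0\in\cU(\tau)$ and $n\ge3$, then $\KL(P\,\|\,\widetilde P)\le K\tau\|C_0-I\|_F^2\log\log n$ for an absolute constant $K$.
\end{lemma}

\subsection*{A2. Tests for a fixed pattern of ties}

\begin{lemma}\label{lem:renyi}
Let $\alpha=1/(2\tau^2)$. There is $K_0=K_0(\tau)$ such that for all $C,C'\in\cU(\tau)$,
\[
\int f_C^{1+\alpha}f_{C'}^{-\alpha}\le\exp(K_0n\|C-C'\|_F^2).
\]
\end{lemma}

We combine this with H\"older's inequality, which gives for every event $E$
\begin{equation}\label{eq:holder}
\bbP_C(E)^{1+\alpha}\le\bbP_{C'}(E)^{\alpha}\int_Ef_C^{1+\alpha}f_{C'}^{-\alpha}.
\end{equation}

Our tests use one split of each column. Fix $0<\eta<1/2$ and integers $k_j\in[\eta n,(1-\eta)n]$, and put
\[
B_{ij}=1\{R_{ij}\le k_j\},\qquad \xi_{ij}(t)=1\{Z_{ij}\le t_j\},\qquad t_j^*=\Phi^{-1}(k_j/n).
\]
The rows of $B$ are dependent. The next lemma replaces $B$ by $\xi(t^*)$, whose rows are independent.

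\begin{lemma}\label{lem:split}
There are $K$ and $\theta\in(0,1)$, depending only on $(\tau,\eta)$, such that for every $r\ge1$, every $r\times r$ matrix $C\in\cU(\tau)$ and every $\cE\subset\{0,1\}^{n\times r}$,
\[
\bbP_C(B\in\cE)\le(Kn)^{r/2}\,\bbP_C\{\xi(t^*)\in\cE\}^{\theta}.
\]
\end{lemma}

\begin{lemma}\label{lem:test}
Let $C',C''\in\cU(\tau)$ be distinct and agree outside $J\times J$, where $J\subset\{1,\dots,p\}$. There is a test $\phi\in\{0,1\}$, depending only on $B$, such that
\[
\max\{\bbE_{C'}\phi,\ \bbE_{C''}(1-\phi)\}\le(Kn)^{|J|/2}\exp(-cn\|C'-C''\|_F^2),
\]
where $c$ and $K$ depend only on $(\tau,\eta)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\eta=\delta/4$, and call $N$ \emph{balanced} if every $N_j$ contains some $k_j\in[\eta n,(1-\eta)n]$. Let $F_j$ be the distribution function of $Y_{1j}$, and let $y_j=\inf\{y:F_j(y)\ge\delta/2\}$. By (A1), $\delta/2\le F_j(y_j)\le1-\delta/2$. The count $|\{i:Y_{ij}\le y_j\}|$ belongs to $N_j$ unless it equals $0$ or $n$. Hoeffding's inequality therefore gives
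\begin{equation}\label{eq:bal}
P(N\text{ is not balanced})\le2pe^{-n\delta^2/8}.
\end{equation}

In the next three steps we fix a balanced $N$ and draw $R$ from its law under $C_0$. We write $\ell(C)=q^N_C(V^N)/q^N_{C_0}(V^N)$. Note that $B$ is a function of $V^N$.

\emph{Step 1: the denominator.} Summing \eqref{eq:holder} over the level sets of $V^N$ and using Lemma \ref{lem:renyi}, we get $\bbE_0\ell(C)^{-\alpha}\le e^{K_0x}$ whenever $\|C-C_0\|_F\le\epsilon$. Let $\Pi_\epsilon$ be $\Pi$ conditioned on this ball. By Jensen's inequality, $\bbE_0(\int\ell\,d\Pi_\epsilon)^{-\alpha}\le e^{K_0x}$. Markov's inequality and (i) then give
\begin{equation}\label{eq:den}
\bbP_0\Big(\int\ell\,d\Pi\le e^{-K_1x}\Big)\le e^{-x},\qquad K_1=1+\frac{K_0+1}{\alpha}.
\end{equation}
We set $K_*=K_1+2$, which depends only on $\tau$.

\emph{Step 2: the tests.} Let $C'$ be a center in (iii) within $\epsilon$ of $C_0$. Let $C''$ be any center whose ball contains a point farther than $M\epsilon$ from $C_0$, where $M>2$. Then $\|C'-C''\|_F\ge(M-2)\epsilon$. The two matrices agree outside $J\times J$ for a set with $|J|\le2Hx/\log n$. For large $n$, Lemma \ref{lem:test} gives a test with both errors at most $\exp\{2Hx-c(M-2)^2x\}$.

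By \eqref{eq:holder} and Lemma \ref{lem:renyi}, its type I error at $C_0$, and its type II error at any point of $\cU(\tau)$ in the ball around $C''$, are at most
\[
\exp\Big[K_0x-\frac{\alpha}{1+\alpha}\{c(M-2)^2-2H\}x\Big].
\]
Choose $M$ so that this is at most $e^{-(H+K_*)x}$, and let $\phi$ be the maximum of these tests. Then $\bbE_0\phi\le e^{-x}$. Also $\bbE_C(1-\phi)\le e^{-K_*x}$ for every $C\in\cS$ with $\|C-C_0\|_F>M\epsilon$.

\emph{Step 3: the numerator.} Let $\mathcal F=\cS^c\cup\{\|C-C_0\|_F>M\epsilon\}$. Since $N$ is fixed, $\ell$ is a true likelihood ratio. By Step 2 and (ii),
\[
\bbE_0\Big\{(1-\phi)\int_{\mathcal F}\ell\,d\Pi\Big\}=\int_{\mathcal F}\bbE_C(1-\phi)\,d\Pi\le2e^{-(K_1+2)x}.
\]
The quantity in braces thus exceeds $e^{-(K_1+1)x}$ with probability at most $2e^{-x}$. Together with \eqref{eq:den} and $\bbE_0\phi\le e^{-x}$, this shows that the posterior mass of $\mathcal F$ exceeds $e^{-x}$ with probability at most $4e^{-x}$.

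\emph{Step 4: the observed ties.} Let $E$ be the event that $N$ is balanced and that the posterior computed from \eqref{eq:L} gives $\mathcal F$ mass above $e^{-x}$. Under $\widetilde P$ the pattern $N$ is independent of $R$, so Step 3 gives $\widetilde P(E)\le4e^{-x}$. The data processing inequality for the indicator of $E$ gives
\[
P(E)\le\frac{\KL(P\,\|\,\widetilde P)+\log2}{x-\log4}.
\]
Each row of $C'$ has squared norm $(C'^2)_{jj}\le\tau$, and the rows of $C'-I$ vanish at isolated variables. Hence
\[
\|C_0-I\|_F^2\le2\epsilon^2+2\tau Hx/\log n\le2(1+\tau H)x/\log n.
\]
Lemma \ref{lem:dec} and $x\ge\log n$ now give $P(E)\le K\log\log n/\log n$. The expected posterior mass of $\mathcal F$ is at most $e^{-x}+P(E)$ plus the probability in \eqref{eq:bal}. Enlarging $M$ completes the proof.
\end{proof}

\subsection*{A3. Prior mass and sieve}

\begin{lemma}\label{lem:map}
The map $\iota$ is an involution and preserves isolated variables. It sends $\cU(\tau)$ into $\cU(\tau^2)$, and on $\cU(\tau)$ it is $\tau^2(1+\tau)$-Lipschitz in the Frobenius norm.
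\end{lemma}

\begin{lemma}\label{lem:prior}
Assume (A3) and put $u=1/(np)$. For $n\ge n_0(\tau,\tau_0)$, all $\Gamma_*\in\cU(s,\tau_0)$ with $s\ge1$, and all integers $m\ge1$,
\[
\pi(\|\Gamma-\Gamma_*\|_F\le1/n)\ge(np)^{-(A+2)s},\qquad \pi\{s(\Gamma,u)>m\}\le(np)^{-m}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\kappa\ge1$ be a Lipschitz constant of $h$ on $\cU(2\tau)$. We apply Theorem \ref{thm:general} to the law of $C=h(\Gamma)$, with $4\tau^2$ in place of $\tau$. Take
\[
\epsilon^2=\max(4\kappa^2,A+2)\,\epsilon_n^2,\qquad x=n\epsilon^2,\qquad m=\lceil K_*x/\log(np)\rceil,
\]
and let $\cS$ be the image under $h$ of $\cS'=\{\Gamma\in\cU(\tau):s(\Gamma,u)\le m\}$. We have $x\ge(A+2)s\log(np)$, so $s\le m\le(K_*+1)x/\log(np)$. We also have
\begin{equation}\label{eq:rad}
\kappa(1/n+\|\Gamma_*-\Gamma_0\|_F)\le2\kappa\epsilon_n\le\epsilon.
\end{equation}
Conditions (i) and (ii) follow from \eqref{eq:rad} and Lemma \ref{lem:prior}.

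For (iii), round each off-diagonal entry of $\Gamma\in\cS'$ toward zero to a multiple of $u$. This moves $\Gamma$ by at most $pu=1/n$ in Frobenius norm, so the result lies in $\cU(2\tau)$ for large $n$. It has at most $m$ nonzero entries above the diagonal, and hence at most $2m$ non-isolated variables. The number of rounded matrices is at most $(1+np^3)^m\le(np)^{3m}$. Use their images under $h$ as centers. Since $\Gamma_*\in\cS'$, inequality \eqref{eq:rad} shows that the balls cover $C_0$ as well as $\cS$. So (iii) holds with $H=3(K_*+1)$.

By (A2), the bound in Theorem \ref{thm:general} tends to zero. This proves the claims about $C$ and $s(\Gamma,u)$. The claim about $\Gamma$ follows because $\Gamma=h(C)$ and $h$ is Lipschitz on $\cU(\tau^2)$.
\end{proof}

\section*{Appendix B: Proofs of auxiliary results}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{B.\arabic{theorem}}

The first proof writes the rank likelihood ratio as a conditional expectation and approximates the latent data by normal scores. \citet{hnw14} used both devices for local alternatives in fixed dimension. Here Jensen's inequality turns them into a bound that holds for every $p$.

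\begin{proof}[Proof of Lemma \ref{lem:dec}]
Write $C_0=(c_{jl})$, $\Omega=C_0^{-1}=(\omega_{jl})$ and $\Lambda=f_{C_0}/f_I$, so that
\[
\log\Lambda=-\frac n2\log\det C_0-\frac12\tr\{(\Omega-I)Z^TZ\}.
\]
Under $\bbP_I$, the ranks and order statistics are independent. With respect to their joint law under $\bbP_I$, the measure $P$ has density $\Lambda$ and $\widetilde P$ has density $\bbE_I(\Lambda\mid R)$. By Jensen's inequality,
\begin{align*}
\KL(P\,\|\,\widetilde P)&\le\bbE_0\{\log\Lambda-\bbE_I(\log\Lambda\mid R)\}\\
&=\frac12\tr\big[(\Omega-I)\{\bbE_0\bbE_I(Z^TZ\mid R)-nC_0\}\big].
\end{align*}

Let $\mu_k$ be the mean of the $k$th order statistic of a standard normal sample of size $n$. Let $v_n$ be the sum of the variances of these order statistics. Denote the $j$th column of $Z$ by $Z_j$, and put $\hat Z_j=(\mu_{R_{ij}})_{i\le n}$. The matrix $\bbE_I(Z^TZ\mid R)$ has diagonal entries $n$ and off-diagonal entries $\langle\hat Z_j,\hat Z_l\rangle$. The diagonal terms therefore cancel, and
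\begin{equation}\label{eq:kl}
\KL(P\,\|\,\widetilde P)\le\frac12\sum_{j\ne l}\omega_{jl}\big(\bbE_0\langle\hat Z_j,\hat Z_l\rangle-nc_{jl}\big).
\end{equation}

The residual $e_j=Z_j-\hat Z_j$ is a function of $Z_j$, and this function is the same for all $j$. It has mean zero, and
\[
\bbE_0\|e_j\|^2=\sum_k\bbE_0(O_{kj}-\mu_k)^2=v_n,\qquad
\bbE_0\langle Z_j,e_j\rangle=\sum_k\bbE_0\,O_{kj}(O_{kj}-\mu_k)=v_n.
\]
Since $\bbE_0(Z_j\mid Z_l)=c_{jl}Z_l$, we have $\bbE_0\langle Z_j,e_l\rangle=c_{jl}v_n$. Expanding the residual in Hermite polynomials gives $\bbE_0\langle e_j,e_l\rangle=\sum_{d\ge1}w_dc_{jl}^d$, with $w_d\ge0$ and $\sum_dw_d=v_n$. Hence
\[
\big|\bbE_0\langle\hat Z_j,\hat Z_l\rangle-nc_{jl}\big|=\big|-2c_{jl}v_n+\bbE_0\langle e_j,e_l\rangle\big|\le3v_n|c_{jl}|.
\]
By \eqref{eq:kl} and the Cauchy--Schwarz inequality,
\[
\KL(P\,\|\,\widetilde P)\le\tfrac32v_n\|\Omega-I\|_F\|C_0-I\|_F\le\tfrac32\tau v_n\|C_0-I\|_F^2.
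\]

It remains to bound $v_n$. Let $W_2$ be the quadratic Wasserstein distance between $N(0,1)$ and the empirical measure of $Z_1$. Then
\[
\bbE W_2^2=\sum_k\int_{(k-1)/n}^{k/n}\bbE\{O_{k1}-\Phi^{-1}(y)\}^2dy\ge\frac{v_n}{n}.
\]
\citet[Corollary 6.14]{bl19} show that $\bbE W_2^2\le K(\log\log n)/n$ for $n\ge3$, with $K$ absolute.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renyi}]
Let $d_1,\dots,d_p\in[\tau^{-2},\tau^2]$ be the eigenvalues of $C^{1/2}C'^{-1}C^{1/2}$. The logarithm of the integral equals $n\sum_i\psi(d_i)$, where
\[
\psi(d)=-\frac\alpha2\log d-\frac12\log\{1+\alpha(1-d)\}.
\]
On $[\tau^{-2},\tau^2]$ we have $1+\alpha(1-d)\ge1/2$, so $\psi''$ is bounded. Since $\psi(1)=\psi'(1)=0$, it follows that $\psi(d)\le K(d-1)^2$. Finally,
\[
\sum_i(d_i-1)^2=\|C'^{-1/2}(C-C')C'^{-1/2}\|_F^2\le\tau^2\|C-C'\|_F^2.\qedhere
\]
\end{proof}

The tests require concentration of thresholded Gaussian vectors. The linear bound below, and the idea of splitting off an isotropic Gaussian component, go back to \citet{bk18}, who treated signs.

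\begin{lemma}\label{lem:conc}
Let $X\sim N_d(0,\Sigma)$, where the eigenvalues of $\Sigma$ lie in $[\tau^{-1},\tau]$. Let $\xi=(1\{X_l\le t_l\})_{l\le d}$ for some $t\in\bbR^d$, and put $\bar\xi=\xi-\bbE\xi$. There is $c=c(\tau)>0$ such that for all unit vectors $w$, all matrices $a$ and all $y>0$,
\begin{align}
\bbP(|w^T\bar\xi|\ge y)&\le2e^{-cy^2},\label{eq:lin}\\
\bbP(|\bar\xi^Ta\bar\xi-\bbE\bar\xi^Ta\bar\xi|\ge y)&\le2\exp\{-c\min(y^2/\|a\|_F^2,\ y/\|a\|)\}.\label{eq:quad}
\end{align}
\end{lemma}

\begin{proof}
Write $X=W+\tau^{-1/2}G$, with independent $G\sim N_d(0,I)$ and $W\sim N_d(0,\Sigma-\tau^{-1}I)$. Let $f$ be convex and $1$-Lipschitz, and put $\bar f(W)=\bbE\{f(\xi)\mid W\}$. Given $W$, the coordinates of $\xi$ are independent and lie in $[0,1]$. The convex concentration inequality of \citet{tal95} gives
\[
\bbP\{|f(\xi)-\bar f(W)|\ge y\mid W\}\le2e^{-c_0y^2}
\]
for an absolute constant $c_0$. In particular, $\Var\{f(\xi)\mid W\}\le2/c_0$.

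Differentiating the Gaussian density gives $\nabla\bar f(W)=\tau^{1/2}\bbE[\{f(\xi)-\bar f(W)\}G\mid W]$. By Bessel's inequality, this vector has norm at most $(2\tau/c_0)^{1/2}$. Gaussian concentration therefore applies to $\bar f(W)$. Combining the two tail bounds, and using $\min(1,4e^{-z})\le2e^{-z/2}$, we obtain
\[
\bbP\{|f(\xi)-\bbE f(\xi)|\ge y\}\le2e^{-cy^2},\qquad c=c(\tau).
\]
This includes \eqref{eq:lin}. Theorem 2.3 of \citet{ada15} states that any centered vector satisfying this bound for all convex $1$-Lipschitz functions satisfies \eqref{eq:quad}, with a constant depending only on $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $\mathcal B$ be the set of binary matrices with column sums $k_1,\dots,k_r$. We may assume $\cE\subset\mathcal B$. Put $\bar t=(4\tau/\eta)^{1/2}$. By Chebyshev's inequality, $|t_j^*|\le\bar t$.

\emph{Step 1: thresholds on a grid.} Fix $b\in\mathcal B$. For $z$ with $B(z)=b$, put $z'=z-b/n$. In each column of $z'$, the entries with $b_{ij}=1$ lie more than $1/n$ below the others. Thus some $t\in(n^{-1}\mathbb Z)^r$ satisfies $1\{z'_{ij}\le t_j\}=b_{ij}$ for all $i,j$.

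Write $|z|^2=\tr(zC^{-1}z^T)$ and $\lambda=1+1/n$. Then $|b/n|^2\le\tau r/n$ and $|z'|^2\le\lambda|z|^2+(1+n)|b/n|^2$. It follows that $|z|^2\ge|z'|^2/\lambda-\tau r$, and so
\[
f_C(z)\le e^{\tau r/2}\lambda^{nr/2}f_{\lambda C}(z')\le e^{(\tau+1)r/2}f_{\lambda C}(z').
\]
Integrate over $\{B(z)=b\}$, rescale $z'$ by $\lambda^{-1/2}$, and sum over $b\in\cE$. With $\Delta=1/(n\lambda^{1/2})$, this gives
\begin{equation}\label{eq:grid}
\bbP_C(B\in\cE)\le e^{(\tau+1)r/2}\sum_{t\in(\Delta\mathbb Z)^r}\bbP_C\{\xi(t)\in\cE\}.
\end{equation}

\emph{Step 2: the column sums locate the thresholds.} We claim that for some $c_1=c_1(\tau,\eta)>0$ and all $t\in\bbR^r$,
\begin{equation}\label{eq:count}
\bbP_C\{\xi(t)\in\mathcal B\}\le2\exp(-c_1n\|t-t^*\|^2).
\end{equation}
Let $J_1=\{j:|t_j|\le\bar t\}$, and let $J_2$ be its complement. On the event $\xi(t)\in\mathcal B$,
\[
\sum_i\{\xi_{ij}(t)-\Phi(t_j)\}=nd_j,\qquad d_j=\Phi(t_j^*)-\Phi(t_j).
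\]
For $j\in J_1$ we have $|d_j|\ge\Phi'(\bar t)|t_j-t_j^*|$. Apply \eqref{eq:lin} to the whole array, whose covariance is $I_n\otimes C$, with $w_{ij}$ proportional to $d_j1\{j\in J_1\}$. This bounds the probability by $2\exp\{-cn\|(t-t^*)_{J_1}\|^2\}$.

On the same event, each column $j\in J_2$ has at least $\eta n$ entries with $|Z_{ij}|\ge|t_j|$. The submatrix formed by these columns therefore satisfies $\|Z_{J_2}\|_F^2\ge\eta n\|t_{J_2}\|^2$. Moreover,
\[
\bbE_C\exp\{\|Z_{J_2}\|_F^2/(4\tau)\}\le2^{n|J_2|/2},\qquad |J_2|\le\eta\|t_{J_2}\|^2/(4\tau).
\]
By Markov's inequality, the probability is also at most
\[
\exp\{-\eta n\|t_{J_2}\|^2/(8\tau)\}\le\exp\{-\eta n\|(t-t^*)_{J_2}\|^2/(32\tau)\}.
\]
The geometric mean of the two bounds gives \eqref{eq:count}.

\emph{Step 3: summation.} Changing the thresholds from $t^*$ to $t$ is the same as shifting the mean of every row by $t^*-t$. The likelihood ratio of this shift has second moment at most $\exp(\tau n\|t-t^*\|^2)$. By the Cauchy--Schwarz inequality,
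\[
\bbP_C\{\xi(t)\in\cE\}\le\bbP_C\{\xi(t^*)\in\cE\}^{1/2}\exp(\tau n\|t-t^*\|^2/2).
\]
Take the geometric mean of this bound and \eqref{eq:count}, with weights $2\theta$ and $1-2\theta$, where $2\theta=c_1/(2c_1+\tau)$. We obtain
\[
\bbP_C\{\xi(t)\in\cE\}\le2\,\bbP_C\{\xi(t^*)\in\cE\}^{\theta}\exp(-c_1n\|t-t^*\|^2/2).
\]
For each coordinate,
\[
\sum_{t_j\in\Delta\mathbb Z}e^{-c_1n(t_j-t_j^*)^2/2}\le1+\Delta^{-1}\{2\pi/(c_1n)\}^{1/2}\le K\sqrt n.
\]
Substitution in \eqref{eq:grid} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
We use only the columns in $J$. The corresponding principal submatrices again have eigenvalues in $[\tau^{-1},\tau]$. Let $a$ be the $J\times J$ block of $C''-C'$. It has zero diagonal, $\|a\|\le\tau$ and $\|a\|_F=\|C''-C'\|_F$. Define
\[
T(b)=\sum_{i=1}^n\sum_{j,l\in J}a_{jl}(b_{ij}-k_j/n)(b_{il}-k_l/n).
\]
Then $\bbE_CT\{\xi(t^*)\}=n\sum_{j\ne l}a_{jl}\psi_{jl}(c_{jl})$, where $\psi_{jl}(\rho)$ is the covariance of $\xi_{1j}(t^*)$ and $\xi_{1l}(t^*)$ at latent correlation $\rho$.

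By the identity of \citet{pla54}, $\psi_{jl}'(\rho)$ is the standard bivariate normal density with correlation $\rho$, evaluated at $(t_j^*,t_l^*)$. The off-diagonal entries of matrices in $\cU(\tau)$ satisfy $|\rho|\le1-\tau^{-1}$. On this interval the density is at least $c_2=(2\pi)^{-1}e^{-\tau\bar t^2}$, with $\bar t$ as in the preceding proof. Hence
\[
\bbE_{C''}T\{\xi(t^*)\}-\bbE_{C'}T\{\xi(t^*)\}\ge c_2n\|a\|_F^2.
\]
Let $\cE$ be the set of $b$ for which $T(b)$ exceeds the midpoint of these two means. Apply \eqref{eq:quad} to $I_n\otimes a$, which has squared Frobenius norm $n\|a\|_F^2$ and spectral norm at most $\tau$. Both $\bbP_{C'}\{\xi(t^*)\in\cE\}$ and $\bbP_{C''}\{\xi(t^*)\notin\cE\}$ are then at most $2\exp(-cn\|a\|_F^2)$. Take $\phi=1\{B\in\cE\}$, and apply Lemma \ref{lem:split} to $\cE$ and to its complement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:map}]
Rescaling $\iota(\Gamma)^{-1}=D^{-1}\Gamma D^{-1}$ to unit diagonal returns $\Gamma$, so $\iota$ is an involution. Inversion and rescaling preserve block diagonal structure, and hence isolated variables. For $\Gamma\in\cU(\tau)$, the diagonal entries of $\Gamma^{-1}$ lie in $[1,\tau]$. So $\tau^{-1/2}I\preceq D\preceq I$, and $\iota(\Gamma)\in\cU(\tau^2)$.

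For a second matrix $\Gamma'\in\cU(\tau)$, we have $\|D-D'\|_F\le\frac12\|\Gamma^{-1}-\Gamma'^{-1}\|_F$. Therefore
\[
\|\iota(\Gamma)-\iota(\Gamma')\|_F\le2\tau\|D-D'\|_F+\|\Gamma^{-1}-\Gamma'^{-1}\|_F\le(1+\tau)\tau^2\|\Gamma-\Gamma'\|_F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prior}]
Under $\pi^u$, each $\gamma_{jl}$ has the law of $\tau_1\lambda G$, with $\lambda$ standard half-Cauchy and $G$ an independent standard normal variable. Since $\bbP(\lambda\ge y)\le1/y$ and $\bbE|G|\le1$,
\[
\nu:=\pi^u(|\gamma_{jl}|\ge u)\le\tau_1/u\le(np)^{-3},\qquad\binom p2\nu\le\frac1{2np}.
\]
The event $\tau_1\lambda\in[2,4]$ has probability at least $c\tau_1$. So the density of $\gamma_{jl}$ is at least $c'\tau_1$ on $[-2,2]$, for an absolute constant $c'>0$.

Consider the box of matrices whose off-diagonal entries are all within $u$ of those of $\Gamma_*$. Its members are within $1/n$ of $\Gamma_*$ in Frobenius norm, so they lie in $\cU(\tau)$ for large $n$. The zero entries of $\Gamma_*$ contribute a factor of at least $1-\binom p2\nu\ge1/2$ to the $\pi^u$-probability of the box. Each nonzero entry contributes at least $2uc'\tau_1$. The $\pi$-probability of the box is thus at least $\frac12(2uc'\tau_1)^s\ge(np)^{-(A+2)s}$ for large $n$.

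The same argument with $I$ in place of $\Gamma_*$ gives $\pi^u\{\cU(\tau)\}\ge1/2$. A union bound over sets of $m+1$ entries then gives
\[
\pi\{s(\Gamma,u)>m\}\le2\Big\{\binom p2\nu\Big\}^{m+1}\le(np)^{-m}.\qedhere
\]
\end{proof}

\section*{Appendix C: Proof of Theorem \ref{thm:lower}}

\begin{proof}
Since $Y$ is a function of $Z$, it suffices to consider estimators based on $Z$. Let $d=\lceil4s/p\rceil$, and let $\mathcal G$ be the family of graphs on $p$ vertices with exactly $s$ edges and maximum degree at most $d$.

Build such a graph one edge at a time. At every stage, at most $2s/d\le p/2$ vertices have degree $d$. For large $p$ there remain at least $(p/2)(p/2-1)/2-s\ge p^2/10$ choices for the next edge. Hence
\[
|\mathcal G|\ge(p^2/10)^s/s!\ge(p^\zeta/10)^s.
\]
For a given $G\in\mathcal G$, at most $2^sp^{\zeta s/2}$ members of $\mathcal G$ have $\zeta s/4$ or fewer edges outside $G$. A greedy selection therefore gives a subfamily $\mathcal G'$ of size at least $(p^{\zeta/2}/20)^s\ge p^{\zeta s/4}$, for large $p$, in which any two graphs differ in at least $\zeta s/2$ edges.

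Let $A_G$ be the adjacency matrix of $G$. Put $\Gamma_G=I+\lambda A_G$, where $\lambda=\nu(\log p/n)^{1/2}$ and $0<\nu\le(1-\tau_0^{-1})/4$. Then
\[
\|\lambda A_G\|\le\lambda d\le4\lambda(1+s/p)\le4\nu,
\]
so $\Gamma_G\in\cU(s,\tau_0)$. Distinct members of $\mathcal G'$ satisfy $\|\Gamma_G-\Gamma_{G'}\|_F^2\ge\zeta s\lambda^2$. By Jensen's inequality, Lemmas \ref{lem:renyi} and \ref{lem:map}, and $h(I)=I$,
\[
\KL(\bbP_{h(\Gamma_G)}\,\|\,\bbP_I)\le Kn\|\Gamma_G-I\|_F^2=2K\nu^2s\log p,
\]
where $K$ depends only on $\tau_0$.

By Fano's inequality, every rule for identifying $G\in\mathcal G'$ has maximal error probability at least
\[
1-\frac{2K\nu^2s\log p+\log2}{(\zeta/4)\,s\log p}.
\]
This is at least $1/2$ when $\nu$ is small and $p$ is large. An estimator with squared error below $\zeta s\lambda^2/4$ identifies $G$, so the theorem holds with $c=\zeta\nu^2/4$.
\end{proof}

\end{document}
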